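\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tensor}{\otimes}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Finite-dimensional Hopf algebras and acyclic identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a linear identity among composites of the product, coproduct,
unit, counit and antipode which holds in every finite-dimensional Kac algebra
is a consequence of the axioms of an involutory Hopf algebra. This establishes
Kuperberg's residual representability conjecture, in a stronger linear form,
for all expressions without directed cycles. The conjecture is known to fail
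when cycles are allowed. We separate expressions by a state model built from
a finite quotient of a free product of groups. The same model gives a partial
result for non-involutory Hopf algebras.
\end{abstract}

\section{Introduction}

This paper asks whether finite-dimensional Hopf algebras obey any laws besides
their axioms. Group algebras and their duals certainly do. In Sweedler
notation, both satisfy
$$h_{(1)}h_{(2)} = h_{(2)}h_{(1)}.$$
Semisimple Hopf algebras over $\C$ are involutory \cite{LR}, and the familiar
examples are assembled from finite groups in a few steps. One might expect them
to satisfy some more complicated law of this kind. We will show that they do
not.

The question comes from topology. In \cite{Kuperberg}, Kuperberg defined an
invariant $\sharp(M,H)$ of a 3-manifold $M$ by contracting the structure
tensors of an involutory Hopf algebra $H$ along a Heegaard diagram. He
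collected all formal expressions in these tensors, modulo the axioms, into the
\emph{Heegaard category} $\cH$, and showed that the formal expression
determines a closed, irreducible, oriented manifold. He then conjectured that
any two distinct elements of $\cH$ take different values in some
finite-dimensional involutory Hopf algebra of invertible dimension
\cite[Conjecture 9.1]{Kuperberg}.

A good deal is known about the scalars in $\cH$ which come from closed
manifolds. Funar \cite{Funar} found non-homeomorphic torus bundles with the
same Turaev--Viro invariants for all complex spherical fusion categories.
Barrett and Westbury \cite{BW} identified $\sharp(M,H)$ with such an invariant,
and the case of positive characteristic reduces to characteristic zero by the
lifting theorem of Etingof and Gelaki \cite{EG}. So the conjecture is false as
stated. On the other hand, Xu's profinite rigidity theorem \cite{Xu} implies
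that group algebras distinguish closed hyperbolic manifolds up to orientation.

Here we treat the \emph{acyclic} expressions, those in which no output is fed
back to an earlier input. These are the expressions that can be written in
Sweedler notation, and that make sense in an infinite-dimensional Hopf algebra.
Each one can be put into a normal form, which we call a reduced arc diagram.
Our main result (Theorem~\ref{main}) is that any finite collection of reduced
arc diagrams is linearly independent in a single finite-dimensional involutory
Hopf algebra. The algebra comes from a factorization of a finite group. It is
defined over $\Z$, it works over every field, and over $\C$ it is a Kac
algebra. Consequently an acyclic identity which holds in all finite quantum
groups holds in every complex involutory Hopf algebra, of any dimension.

The result has definite limits. We do not determine which expressions with
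cycles can be separated, apart from the class in Corollary~\ref{pointed}. For
non-involutory Hopf algebras we prove independence only for diagrams without
bigons (Theorem~\ref{noninv}).

The proof is modeled on the following example. Finite groups satisfy no common
law: to separate two words, evaluate them in a free group, where the reduced
word can be read off from its value, and then pass to a finite quotient. An arc
diagram is a two-dimensional word, whose letters are ordered in one way by the
coproduct and in another way by the product. We use the residual finiteness
argument twice. The first use produces a finite group $F$ that records the
coproduct order. The second, applied to the free product of $F$ with a free
group, records the product order. The absence of bigons is exactly what keeps
both kinds of words reduced.

\subsection{Related work}

The Hopf algebras that we use are due to Kac \cite{Kac} and Takeuchi
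\cite{Takeuchi}, and those of Section~\ref{s:noninv} are instances of Majid's
bicrossproduct \cite{Majid}. Our contribution is the choice of the groups and
the independence argument. The rewriting in Lemma~\ref{normal} is standard; see
Pirashvili \cite{Pirashvili} for bialgebras. Reduced arc diagrams are close
relatives of Chterental's virtual curve diagrams \cite{Chterental} and of the
reduced over-then-under tangles of Bar-Natan, Dancso and van der Veen
\cite{BDV}. For tensors subject to no axioms at all, the completeness of
finite-dimensional vector spaces is a theorem of Hasegawa, Hofmann and Plotkin
\cite{HHP}; see also Selinger \cite{Selinger}. The converse problem, of
separating semisimple Hopf algebras by expressions, was solved by Datt,
Kodiyalam and Sunder \cite{DKS}.

\section{Tensor notation}

A Hopf algebra $H$ over a field $k$ has five structure tensors: the product
$M$, the coproduct $\D$, the unit $i$, the counit $\eps$, and the antipode $S$.
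It is \emph{involutory} if $S^2$ is the identity. We write
$h_{(1)} \tensor \cdots \tensor h_{(m)}$ for the $m$-fold coproduct of $h$.
When $m=0$ this means $\eps(h)$, and an empty product means the unit. A
finite-dimensional \emph{Kac algebra} is a complex Hopf algebra which is a
$C^*$-algebra in such a way that $\D$ is a $*$-homomorphism.

An expression in the structure tensors is described by a directed graph, as in
\cite{Kuperberg}. There is a vertex for each tensor, an edge for each
contracted index, and a numbered free end for each free index. The expression
is \emph{acyclic} if the graph has no directed cycle. We may then order the
vertices so that all edges point forward. Thus an acyclic expression with $r$
inputs and $s$ outputs is obtained from the identity of $H^{\tensor r}$ by
repeatedly permuting the factors or applying a structure tensor to some of
them. Its value is a linear map $H^{\tensor r} \to H^{\tensor s}$.

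Let $\cA$ be the set of acyclic expressions modulo the axioms of an involutory
Hopf algebra. Expressions that are equal in $\cA$ have the same value on any
involutory Hopf algebra in any symmetric monoidal category.

The Heegaard category $\cH$ consists of all expressions, acyclic or not. In it
one also imposes that the trace and cotrace are two-sided integrals and that
the dimension is invertible. There is an evident map $\cA \to \cH$. Every
finite-dimensional involutory Hopf algebra over $\C$ gives a representation of
$\cH$ \cite[Sections 3 and 7]{Kuperberg}.

\section{Arc diagrams}

An \emph{arc diagram} $D$ with $r$ inputs and $s$ outputs consists of:
\begin{description}
\item[1.] A finite set of \emph{crossings}, each either positive or negative.
\item[2.] A partition of the crossings into $r$ numbered, linearly ordered
lists, the \emph{lower arcs}.
\item[3.] A second partition into $s$ numbered, linearly ordered lists, the
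\emph{upper arcs}.
\end{description}
Arcs may be empty. We identify isomorphic diagrams and write $|D|$ for the
number of crossings. One may picture $D$ as a Heegaard diagram whose circles
have been cut open.

The diagram defines a map $T(D,H): H^{\tensor r} \to H^{\tensor s}$. If the
$i$th lower arc has $m$ crossings, take the $m$-fold coproduct of the $i$th
input and place its factors on these crossings in order. Apply $S$ at each
negative crossing. The outputs are the ordered products along the upper arcs.
We write $T(D)$ for the corresponding element of $\cA$.

A \emph{bigon} is a pair of crossings of opposite sign which are adjacent on a
lower arc and also adjacent on an upper arc. A diagram is \emph{reduced} if it
has no bigon.

\begin{lemma} \label{normal} Every element of $\cA$ equals $T(D)$ for some
reduced arc diagram $D$.
\end{lemma}
\begin{proof}
The identity is of the form $T(D)$, with one positive crossing on each arc.
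Suppose that we apply one more operation to the outputs of some $T(D)$. Recall
that $\D$ and $\eps$ are algebra maps and that $S$ reverses both products and
coproducts. Hence the result is again given by a diagram:
\begin{itemize}
\item A permutation renumbers the upper arcs, $M$ concatenates two of them, and
the unit adds an empty one.
\item The counit deletes an upper arc together with its crossings.
\item The antipode reverses an upper arc and changes the signs of its
crossings.
\item The coproduct replaces an upper arc by two copies. Each of its crossings
$c$ is replaced on its lower arc by its two copies, in the order $c',c''$ if
$c$ is positive and $c'',c'$ if $c$ is negative.
\end{itemize}
So every acyclic expression is some $T(D)$. Finally, we have
$$h_{(1)}S(h_{(2)}) = S(h_{(1)})h_{(2)} = S(h_{(2)})h_{(1)}
= h_{(2)}S(h_{(1)}) = \eps(h)1,$$
where the last two expressions are obtained from the first two by applying $S$
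and using that $S^2$ is the identity. These four identities allow us to delete
any bigon.
\end{proof}

Deleting a bigon is the two-point move of \cite{Kuperberg}. We will not need to
know in advance that the reduced diagram is unique.

\section{Hopf algebras from finite groups} \label{s:hopf}

Let $G$ be a group with a finite subgroup $F$. Suppose that $G$ acts on the set
$F$, and that the subgroup $F$ acts by left multiplication. We write $g \cdot x$
for the action and $gx$ for the product in $G$. Let $L$ be the stabilizer of
$1 \in F$, so that $G = FL$ and $F \cap L = 1$. For $g \in G$ and $x \in F$,
put
$$g|x = (g \cdot x)^{-1} g x \in L.$$
The following identities are immediate:
\begin{equation} \label{matched}
\begin{gathered}
g \cdot (xy) = (g \cdot x)\bigl((g|x) \cdot y\bigr), \qquad
(g|x)|y = g|(xy), \\
(g'g)|x = \bigl(g'|(g \cdot x)\bigr)(g|x).
\end{gathered}
\end{equation}

Now assume that $G$ is finite. Let $H(G,F)$ be the vector space over $k$ with a
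basis of symbols $[l,x]$, where $l \in L$ and $x \in F$. We regard $[l,x]$ as an
arrow with \emph{label} $l$, \emph{source} $x$, and \emph{target} $l \cdot x$.
Define
\begin{align*}
[l',y][l,x] &= \delta_{y,\,l \cdot x}\,[l'l,x], &
1 &= \sum_{x} [1,x], \\
\D[l,z] &= \sum_{xy=z} [l,x] \tensor [l|x,y], &
\eps[l,z] &= \delta_{z,1}, \\
S[l,x] &= [(l|x)^{-1},(l \cdot x)^{-1}].
\end{align*}

\begin{lemma}[Kac, Takeuchi] \label{bismash} $H(G,F)$ is an involutory Hopf
algebra of dimension $|G|$. If $k = \C$, it is a Kac algebra.
\end{lemma}
\begin{proof}
As an algebra, it is the algebra of a finite groupoid. The second identity in
\eqref{matched} gives coassociativity, and the first and third show that $\D$
is multiplicative. The unit and counit axioms are clear. Next,
$$S[l,x]\,[l|x,y] = [(l|x)^{-1},(l \cdot x)^{-1}]\,[l|x,y].$$
By the first identity, this is zero unless $l \cdot (xy) = 1$, that is, unless
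$xy=1$, and in that case it is $[1,y]$. Summing over $xy=z$ gives
$\eps[l,z]\,1$. So $S$ is a left convolution inverse of the identity, and hence
a two-sided one, since the convolution algebra is finite-dimensional.

If $l' = (l|x)^{-1}$ and $x' = (l \cdot x)^{-1}$, then $l' \cdot x' = x^{-1}$
and $l'|x' = l^{-1}$. Therefore $S^2[l,x] = [l,x]$. Over $\C$, the involution
$[l,x]^* = [l^{-1},l \cdot x]$ makes the groupoid algebra a $C^*$-algebra, and
$\D$ preserves it by \eqref{matched}.
\end{proof}

\section{The state model and the proof that it separates diagrams}
\label{s:main}

We first write $T(D,H(G,F))$ as a state model. Suppose that the $i$th input is
the basis vector $[g_i,z_i]$. Its $m$-fold coproduct is
$$\sum\; [g_i|x_0,\,x_0^{-1}x_1] \tensor [g_i|x_1,\,x_1^{-1}x_2] \tensor \cdots
\tensor [g_i|x_{m-1},\,x_{m-1}^{-1}x_m],$$
summed over all sequences $1 = x_0,x_1,\ldots,x_m = z_i$ in $F$. A
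\emph{state} of $D$ is a choice of such a sequence on each lower arc.

A state assigns to the $j$th crossing of a lower arc the pair
$(x,y) = (x_{j-1},x_j)$. Write $g$ for the label of the input of this arc. Once
the antipodes have been applied, the crossing carries the following arrow:
\begin{equation} \label{table}
\begin{array}{l|c|c|c}
 & \text{label} & \text{source} & \text{target} \\ \hline
\text{positive} & g|x & x^{-1}y & (g \cdot x)^{-1}(g \cdot y) \\
\text{negative} & (g|y)^{-1} & (g \cdot y)^{-1}(g \cdot x) & y^{-1}x
\end{array}
\end{equation}
The \emph{anchor} of the crossing is $x$ if the crossing is positive and $y$ if
it is negative. Thus a crossing with anchor $b$ has label $(g|b)^{\pm 1}$.

A state is \emph{admissible} if, along every upper arc, the source of each
crossing is the target of the next. Other states contribute zero. In an
admissible state, a non-empty upper arc outputs a single basis vector. Its
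label is the product of the labels on the arc, and its source is the source of
the last crossing. An empty upper arc outputs $\sum_x [1,x]$. Hence each matrix
entry of $T(D,H(G,F))$ counts the admissible states with prescribed inputs and
outputs.

\begin{theorem} \label{main} For all $r$, $s$ and $n$ there is a finite pair
$(G,F)$ as in Section~\ref{s:hopf} with the following property. Let $k$ be any
field, let $H = H(G,F)$, and consider arc diagrams with $r$ inputs and $s$
outputs. For each reduced diagram $D$ with $|D| \le n$, there is a matrix entry
$\phi_D$ such that
$$\phi_D(T(D,H)) = 1, \qquad \phi_D(T(D',H)) = 0$$
for every diagram $D' \ne D$, reduced or not, with $|D'| \le |D|$. In
particular, the tensors $T(D,H)$, for $D$ reduced and $|D| \le n$, are linearly
independent.
\end{theorem}

\begin{proof}
The last sentence follows from the rest. Given a non-trivial linear relation,
apply $\phi_D$, where $D$ has the most crossings among the diagrams that occur.
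We construct the groups and the matrix entries in five steps.

\medskip\noindent
1) \emph{The group $F$.} Let $\Phi$ be a free group of rank $n+s$. Since $\Phi$
is residually finite, it has a finite quotient $F$ in which every non-empty
reduced word of length at most $n$ is non-trivial.

Let $D$ be reduced with $|D| \le n$. The crossings of an upper arc divide it
into segments, one more than the number of crossings. Label all of these
segments, of which there are $|D|+s$, by distinct generators of $\Phi$. For a
crossing $c$, let $\tau(c)$ be the generator on the segment just before $c$,
and let $\sigma(c)$ be the one just after. Set
$$\bigl(p(c),q(c)\bigr) =
\begin{cases}
\bigl(\sigma(c),\tau(c)\bigr) & \text{if $c$ is positive,} \\
\bigl(\tau(c)^{-1},\sigma(c)^{-1}\bigr) & \text{if $c$ is negative.}
\end{cases}$$

Let $c_1,\ldots,c_m$ be the $i$th lower arc. We claim that the words
$p(c_1)\cdots p(c_m)$ and $q(c_1)\cdots q(c_m)$ are reduced. A cancellation in
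either word would involve consecutive crossings $c_j$, $c_{j+1}$ of opposite
sign, with $\sigma$ of one equal to $\tau$ of the other. They would then be
adjacent on an upper arc, so they would form a bigon.

Define elements of $F$ by
$$x_{i,j} = p(c_1)\cdots p(c_j), \qquad y_{i,j} = q(c_1)\cdots q(c_j)
\qquad (0 \le j \le m).$$
By the claim and the choice of $F$, the elements $x_{i,0},\ldots,x_{i,m}$ are
distinct, and so are $y_{i,0},\ldots,y_{i,m}$. We may therefore choose a
permutation $\pi_{D,i}$ of the set $F$ which takes $x_{i,j}$ to $y_{i,j}$ for
every $j$. It fixes $1 = x_{i,0} = y_{i,0}$.

\medskip\noindent
2) \emph{The group $G$.} Introduce a letter $v_{D,i}$ for each reduced $D$ with
$|D| \le n$ and each $i \le r$. Let $\Gamma$ be the free product of $F$ with
the free group on these finitely many letters. Let $\Gamma$ act on $F$, with
$F$ acting by left multiplication and $v_{D,i}$ acting by $\pi_{D,i}$.

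By an \emph{expression of length $m$} we mean a product
$$f_0\, w_1^{e_1} f_1\, w_2^{e_2} \cdots w_m^{e_m} f_m,$$
where $f_j \in F$, each $w_j$ is a letter, and $e_j = \pm 1$. It is
\emph{normal} if there is no $j$ with $w_j = w_{j+1}$, $e_j = -e_{j+1}$ and
$f_j = 1$. Every element of $\Gamma$ has a unique normal expression, and all of
its other expressions are strictly longer.

Only finitely many elements of $\Gamma$ have an expression of length at most
$n$. The group $\Gamma$ is virtually free, hence residually finite. So it has a
finite quotient $G$ in which these elements remain distinct. After intersecting
the kernel with the kernel of the action on $F$, we may assume that the action
factors through $G$. This is the required pair $(G,F)$. The image of each
letter lies in $L$.

\medskip\noindent
3) \emph{The matrix entry.} Fix $D$, and abbreviate $v_{D,i}$ to $v_i$. Take
the $i$th input to be $[v_i,z_i]$, where $z_i$ is the last of the elements
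$x_{i,j}$. The sequences $(x_{i,j})_j$ form a state of $D$, which we call the
\emph{standard state}.

Since $v_i \cdot x_{i,j} = y_{i,j}$, table \eqref{table} shows that in the
standard state every crossing $c$ has source $\sigma(c)$ and target $\tau(c)$.
So the state is admissible. The output on the $t$th upper arc contains the
basis vector $[W_t,a_t]$, where $a_t$ is the generator on the last segment of
the arc and $W_t$ is the product of the labels. Let $\phi_D$ be the matrix
entry with inputs $[v_i,z_i]$ and outputs $[W_t,a_t]$.

\medskip\noindent
4) \emph{The output words are normal.} Consider any state, with these inputs,
of any diagram. A crossing on the $i$th lower arc with anchor $b$ has label
\begin{equation} \label{lift}
(v_i \cdot b)^{-1}\, v_i\, b \quad \text{if it is positive}, \qquad
b^{-1}\, v_i^{-1}\, (v_i \cdot b) \quad \text{if it is negative}.
\end{equation}
These formulas make sense in $\Gamma$. Multiplying them along an upper arc with
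$m$ crossings, we obtain an expression of length $m$ whose image in $G$ is the
output label.

We claim that for the standard state of $D$ these expressions are normal.
Otherwise there are two crossings of opposite sign, adjacent on an upper arc
and lying on the same lower arc $i$, whose letters are separated by
$1 \in F$. If their anchors are $b$ and $b'$, the separating element is
$b\,b'^{-1}$ or $(v_i \cdot b)(v_i \cdot b')^{-1}$. So $b=b'$. Suppose that the
positive crossing is the $j$th on the lower arc and the negative one is the
$j'$th. Their anchors are $x_{i,j-1}$ and $x_{i,j'}$, so $j' = j-1$ by step 1.
Thus the two crossings form a bigon, a contradiction.

\medskip\noindent
5) \emph{Recovering the diagram.} Let $|D'| \le |D|$, and suppose that an
admissible state of $D'$ is counted by $\phi_D$. We show that $D' = D$ and that
the state is the standard one. This proves both equations in the theorem.

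The expressions along the $t$th upper arcs of $D'$ and $D$ have length at most
$n$ and have the same image $W_t$ in $G$. By step 2 they are equal in $\Gamma$.
By step 4, the $t$th upper arc of $D'$ has at least as many crossings as that
of $D$. Since $|D'| \le |D|$, the numbers are equal for every $t$, and the two
expressions coincide term by term. We may therefore identify the crossings of
$D'$ with those of $D$, preserving the upper arcs with their orders, the signs,
and the number of the lower arc through each crossing. It remains to recover
the order along the lower arcs.

In each formula in \eqref{lift}, the element of $F$ on the left determines $b$,
because $v_i$ acts bijectively. Hence it determines the element on the right.
So $f_0$ determines the anchor of the first crossing of an upper arc, then
$f_1$ determines the anchor of the second, and so on. Every crossing therefore
has the same anchor and the same label in the two states.

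The source of the last crossing of the $t$th upper arc is $a_t$ in both states.
The label and source of a crossing determine its target, which is the source of
the preceding crossing. Working backwards along the arc, we see that every
crossing has the same source and target in the two states. By \eqref{table},
the anchor, source and target of a crossing determine its pair $(x,y)$.

So the $j$th crossing of the $i$th lower arc of $D$ carries the pair
$(x_{i,j-1},x_{i,j})$ in the given state of $D'$ as well. Along the $i$th lower
arc of $D'$, the first pair begins with $1$, and each pair begins where the
previous one ends. Since the $x_{i,j}$ are distinct, the pairs can be chained
in only one order. Hence $D' = D$, and the state is standard.
\end{proof}

\section{Consequences and special cases}

\begin{corollary} \label{acyclic} Each element of $\cA$ has exactly one reduced
arc diagram. Any two distinct elements of $\cA$ with the same inputs and
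outputs take different values in some finite-dimensional Kac algebra. In
particular, $\cA \to \cH$ is injective, and Kuperberg's conjecture holds for
all pairs of acyclic expressions.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{normal}, Lemma~\ref{bismash} and Theorem~\ref{main}.
\end{proof}

\begin{corollary} \label{linear} Let $k$ be a field, and let $E$ be a
$k$-linear combination of acyclic expressions with $r$ inputs and $s$ outputs.
Suppose that $E$ vanishes in every finite-dimensional involutory Hopf algebra
over $k$. (If $k=\C$, it is enough that it vanish in every finite-dimensional
Kac algebra.) Then $E$ vanishes on every involutory Hopf algebra in every
$k$-linear symmetric monoidal category. If $E$ does not involve the antipode,
then it vanishes on every bialgebra in such a category.
\end{corollary}
\begin{proof}
By Lemma~\ref{normal}, the axioms convert $E$ to a combination of distinct
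reduced diagrams. By Theorem~\ref{main}, all of the coefficients are zero. If
there is no antipode, then the conversion uses only the bialgebra axioms. It
produces diagrams with only positive crossings, and these are already reduced.
\end{proof}

For example, $h_{(1)}h_{(2)}$ and $h_{(2)}h_{(1)}$ are distinct reduced
diagrams, so the equation in the introduction fails in some Kac algebra. More
generally, for each $m$ there is a Kac algebra in which the $m!$ maps
$h \mapsto h_{(w(1))}\cdots h_{(w(m))}$, for $w$ a permutation, are linearly
independent.

The theorem also applies to some expressions with many cycles. Call an oriented
Heegaard diagram \emph{pointed} if its circles are numbered and each has a base
point away from the crossings. Form Kuperberg's contraction of tracial products
and coproducts, but leave one extra free index at each base point. Call the
result the \emph{pointed tensor} of the diagram. Cutting the circles at their
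base points gives an arc diagram.

\begin{corollary} \label{pointed} Suppose that two pointed Heegaard diagrams
have the same pointed tensor in every finite-dimensional Kac algebra. Then
their arc diagrams have the same reduction, and their pointed tensors are equal
in $\cH$.
\end{corollary}
\begin{proof}
Let $D$ be the arc diagram of a pointed diagram. The pointed tensor is obtained
from $T(D)$ by contracting each output with the trace form
$(a,b) \mapsto \mathrm{Tr}(ab)$ of $H$, and each input with the trace form of
$H^*$. Here $\mathrm{Tr}$ is the trace of the regular representation. In a Kac
algebra both forms are non-degenerate, because $H$ and $H^*$ are semisimple. So
the pointed tensor determines $T(D,H)$, and Corollary~\ref{acyclic} applies.
\end{proof}

Up to normalization, $\sharp(M,H)$ is obtained from a pointed tensor by
inserting the unit and counit at the base points. Thus Kac algebras do
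distinguish any pointed Heegaard diagrams of two of Funar's manifolds. The
information is lost only when these last indices are contracted.

\section{Non-involutory Hopf algebras} \label{s:noninv}

A \emph{weighted diagram} is an arc diagram with an integer $e(c)$ at each
crossing, even at the positive crossings and odd at the negative ones. If $H$
has an invertible antipode, define $T(D,H)$ as before, but apply $S^{e(c)}$ at
$c$. The first part of the proof of Lemma~\ref{normal} shows that every acyclic
expression in $M$, $\D$, $i$, $\eps$ and $S^{\pm 1}$ is the tensor of a
weighted diagram. However, the axioms now remove only some bigons.

\begin{theorem} \label{noninv} Suppose that a linear combination of distinct
weighted diagrams, with non-zero coefficients, vanishes in every
finite-dimensional Hopf algebra over $\C$. Then each of its diagrams with the
greatest number of crossings contains a bigon. In particular, weighted diagrams
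without bigons satisfy no such relation.
\end{theorem}

\begin{proof}
Let $n$ be the greatest number of crossings. Suppose that one of the diagrams
with $n$ crossings has no bigon, and let $D_0$ be its underlying arc diagram.
Write $d(c) = \lfloor e(c)/2 \rfloor$. Choose $N \ge 2$ greater than all
differences between the numbers $d(c)$ which occur in the combination. Let
$(G,F)$ be the pair constructed in Theorem~\ref{main}.

Let $B$ be a Taft algebra of dimension $N^2$ \cite{Taft}. It is generated by a
grouplike element $\gamma$ and an element $\xi \ne 0$, it is graded by degree
in $\xi$, and
$$\D\xi = \xi \tensor 1 + \gamma \tensor \xi, \qquad S^2\xi = \zeta\xi,$$
where $\zeta$ is a primitive $N$th root of unity. Let $K = B^{\tensor G}$, with
$G$ permuting the factors by left multiplication, and form the Hopf algebra
$K \rtimes \C[G]$. We identify $B$ with the factor indexed by $1 \in G$.

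For $l \in L$, $u \in Kl$ and $x \in F$, put $u|x = (l \cdot x)^{-1}ux$. This
defines an isomorphism of coalgebras from $Kl$ to $K(l|x)$. Let $H'$ be the
direct sum of copies of $K \rtimes \C[L]$ indexed by $F$, and write $[u,x]$ for
the element $u$ in the copy $x$. For $u \in Kl$, define
\begin{align*}
[u',y][u,x] &= \delta_{y,\,l \cdot x}\,[u'u,x], &
\eps[u,z] &= \eps(u)\,\delta_{z,1}, \\
\D[u,z] &= \sum_{xy=z} [u_{(1)},x] \tensor [u_{(2)}|x,y], &
S[u,x] &= [S(u|x),(l \cdot x)^{-1}].
\end{align*}
The computation in Lemma~\ref{bismash} shows that $H'$ is a finite-dimensional
Hopf algebra, and now gives $S^2[u,x] = [S^2u,x]$.

The space $H'$ is the direct sum of the subspaces $[Kl,x]$, which multiply and
comultiply according to the same pattern as the basis of $H(G,F)$. So $T(D,H')$
is a sum over the same states as before. Take inputs in the subspaces
$[Kv_i,z_i]$, and project the outputs to the subspaces $[KW_t,a_t]$, using the
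data attached to $D_0$ in Section~\ref{s:main}. Let $|D| \le n$. By step 5, the
result is zero unless $D$ has underlying diagram $D_0$, and in that case only
the standard state contributes.

Suppose then that $D$ has underlying diagram $D_0$. With the inputs
$[v_i,z_i]$, the result is non-zero and independent of the weights. Now replace
one input $[v_i,z_i]$ by $[v_i\xi,z_i]$. The iterated coproduct of $v_i\xi$ is
$$\sum\; v_i\gamma \tensor \cdots \tensor v_i\gamma \tensor v_i\xi \tensor v_i
\tensor \cdots \tensor v_i.$$
So the result has the form
$$\sum_c \zeta^{d(c)}\, Y_c,$$
where $c$ runs over the $i$th lower arc and $Y_c$ does not depend on the
weights. Each $Y_c$ is non-zero, since it is made from invertible elements and
a single factor $\xi$.

The output space is graded by the degrees in $\xi$ of the separate copies of
$B$, one copy for each upper arc and each element of $G$. The vector $Y_c$ has
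degree one in a single copy and degree zero in the others. That copy belongs to
the upper arc through $c$, say the $t$th. Its index in $G$ is an initial part
of the normal expression for $W_t$: the part which ends with the letter of $c$
if $c$ is positive, and the part which ends just before that letter if $c$ is
negative.

Two such initial parts which agree in $G$ agree in $\Gamma$, by step 2. For
distinct crossings on the $i$th lower arc, this would force a subexpression
$v_i\,1\,v_i^{-1}$, contrary to step 4. So the $Y_c$ have distinct degrees and
are linearly independent.

We have thus found linear functionals whose values on $T(D,H')$ are $1$ and
$\zeta^{d(c)}$, for each crossing $c$ of $D_0$, when $D$ lies over $D_0$. They
vanish on all other weighted diagrams with at most $n$ crossings. The tensor of
$D$ in a tensor power of $H'$ is the corresponding tensor power of $T(D,H')$.
Hence products of these functionals may also be applied to the relation.
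Writing $\alpha_D$ for its coefficients, we obtain
$$\sum_{D \text{ over } D_0} \alpha_D \prod_c \zeta^{\,m_c\,d_D(c)} = 0$$
for all integers $m_c \ge 0$. By the choice of $N$, the diagrams in this sum
give distinct characters of $(\Z/N)^n$. So all of these coefficients vanish, a
contradiction.
\end{proof}

For instance, there is no bigon if all weights have the same parity. So
finite-dimensional complex Hopf algebras satisfy no acyclic linear identity in
$M$, $\D$, $i$, $\eps$ and $S^{\pm 2}$ beyond those that hold for an arbitrary
automorphism of an arbitrary bialgebra.

\section{Unresolved questions}

Is the analogue of Corollary~\ref{linear} true for non-involutory Hopf
algebras? By Theorem~\ref{noninv}, a counterexample must involve a bigon which
the axioms do not remove, such as $h_{(2)}S(h_{(1)})$. Our method stops there,
because the permutations $\pi_{D,i}$ cannot be defined when there is a bigon.

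Does Corollary~\ref{linear} remain true if acyclic expressions may also use the
Haar state $\lambda$? In other words, does every such identity of finite
quantum groups hold in all compact quantum groups of Kac type? The
corresponding statement for group algebras is false. If a non-trivial element
$w$ of a group with relators $w_1,\ldots,w_m$ dies in every finite quotient,
then
$$\lambda(w_1)\cdots\lambda(w_m)\,(\lambda(w)-1) = 0$$
for every substitution of elements of a finite group, but not in the group
itself. This identity uses cocommutativity, however, and it need not extend to
all Kac algebras.

Finally, Funar's counterexamples are scalars. Does Kuperberg's conjecture hold
for all elements of $\cH$ which have a free index and no scalar factor other
than a power of the dimension?

\end{document}
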